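\documentclass[12pt]{amsart}

\usepackage[text={440.8pt, 576pt}, centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}

\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\Aff{\mathbb A}
\newcommand\NN{\mathbb N}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\II{\mathcal I}
\newcommand\kk{\Bbbk}
\newcommand\mm{\mathfrak m}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\newcommand\va{\mathbf a}
\newcommand\vb{\mathbf b}
\newcommand\uu{\mathbf u}
\newcommand\vv{\mathbf v}
\newcommand\xx{\mathbf x}
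\newcommand\yy{\mathbf y}
\newcommand\GL{\mathit{GL}}
\newcommand\minus{\smallsetminus}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Which fibers of a polynomial ideal are binomial? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which members of a family of polynomial ideals are generated by
binomials?  The main result of Katth\"an, Micha\l{}ek, and Miller on
ambient automorphisms says that each of the following conditions on a
fiber cuts out a computable constructible subset of the base:
\begin{itemize}
\item containing the fiber of another family;
\item having dimension at least~$d$;
\item being binomial;
\item being unital.
\end{itemize}
We give a short proof in which all four reduce to asking whether a
given polynomial lies in a fiber.  That question is settled by clearing
denominators in finitely many polynomials or commuting matrices.  No
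generic freeness, degree bounds, or comprehensive Gr\"obner bases are
used.  The proof also shows that the binomial locus of a flat family is
closed, and it yields equations for the set of coordinate changes that
make an ideal binomial.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
Eisenbud and Sturmfels \cite{ES96} asked how to recognize an ideal that
becomes binomial after a linear change of coordinates.  Katth\"an,
Micha\l{}ek, and Miller \cite{KMM} solved this problem for any algebraic
group of coordinate changes by viewing the translates of the ideal as
the fibers of a family.  Their main result concerns arbitrary families.
We prove it in the following slightly stronger form, in which
$I_\pp = I\kappa_\pp[\xx]$ is the fiber of an ideal
$I \subseteq S[\xx] = S[x_1,\dots,x_n]$ over a prime~$\pp$ of~$S$ with
residue field~$\kappa_\pp$.

\begin{thm}\label{t:main}
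Fix a noetherian ring~$S$, ideals $I, I' \subseteq S[\xx]$, and an
integer $d \geq 0$.  Each of the following conditions on~$\pp$ defines a
constructible subset of $\spec S$.
\begin{enumerate}
\item[(A1)] $I'_\pp \subseteq I_\pp$.
\item[(A2)] $\dim V(I_\pp) \geq d$.
\item[(A3)] $I_\pp$ is binomial: generated by polynomials
  $\xx^\va - \lambda\xx^\vb$ with $\lambda \in \kappa_\pp$.
\item[(A4)] $I_\pp$ is unital: generated by such polynomials with
  $\lambda \in \{0,1\}$.
\end{enumerate}
If $S[\xx]/I$ is flat over~$S$, then the sets {\upshape(A1)},
{\upshape(A3)}, and {\upshape(A4)} are closed.  If $S$ is of finite type
over a computable field, then deterministic algorithms compute all four
sets.
\end{thm}

In \cite{KMM} these loci are the subjects of Theorem~2.5 and
Algorithms~2.9, 2.11, 4.2, and~4.5.  Closedness of~(A1) is stated there
under a stronger flatness hypothesis (Remark~\ref{r:flat}), and no
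closedness is claimed for~(A3).  The proof of Theorem~\ref{t:main}
occupies Sections~\ref{s:families} and~\ref{s:binom}.
Sections~\ref{s:groups} and~\ref{s:toric} deduce the applications to
group actions and toric varieties.

\subsection*{Methods}

Each locus has its own mechanism in \cite{KMM}: homogenization and
Hilbert functions for~(A1), random linear sections for~(A2),
comprehensive Gr\"obner bases for~(A3), and a coideal criterion combined
with~(A1) for~(A4).  Here two observations do all of the work.
\begin{enumerate}
\item Over a field, $f \in I$ is witnessed by cofactors, and
  $f \notin I$ is witnessed by commuting matrices that satisfy~$I$ but
  not~$f$.  Either witness involves finitely many scalars, so it
  survives on a dense open set of specializations
  (Lemma~\ref{l:witness}).
\item An ideal is binomial exactly when the monomials in its generators
  fall into blocks along which the generators split and within which
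  the monomials are proportional modulo the ideal.  Proportionality is
  itself a membership condition, in twice as many variables
  (Proposition~\ref{p:partition}).
\end{enumerate}

Constructibility in~(A1) is classical.  The proofs known to us pass
through a uniformity theorem for families: generic flatness
\cite[\S9.4]{EGA}, degree bounds for cofactors \cite{Her26}, or
comprehensive Gr\"obner bases \cite{Wei92, SS06}.  The first observation
replaces that theorem with a paragraph about a single fiber.  It adapts
an old idea of McKinsey and Mal'cev \cite{McK43, Mal58}, who solved word
problems by searching at once for a derivation and for a finite
countermodel; see also \cite{Sim70} for commutative rings.  For~(A2) we
use the standard description of dimension by independent variables
\cite{KW88}.  An earlier deterministic algorithm for~(A2) is due to
Kemper \cite{Kem07}.

The second observation rests on the decomposition of a binomial ideal
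along classes of monomials \cite[Proposition~1.11]{ES96}, which is
reproved below.  Its closest predecessors are the partitioning kernel
bases of \cite{PDSC12, CK15}, which give a sufficient condition for
binomiality in general and a complete test for homogeneous ideals.
Doubling the variables was suggested by the coideal criterion
\cite[Proposition~4.4]{KMM}.  We have not met
Proposition~\ref{p:partition}, or this proof of constructibility, in the
literature.  Later work on~(A3) for families also uses comprehensive
Gr\"obner bases \cite{RS21}.  The Lie algebra methods of
\cite{MP23, KV24, BDGMM26} are fast in practice, but they decide the
Eisenbud--Sturmfels question for prime ideals over~$\mathbb C$ and do
not address Theorem~\ref{t:main}.

\subsection*{Conventions}

The proof of Theorem~\ref{t:main} quotes three textbook facts.  The
powers of the maximal ideal of a noetherian local ring intersect in zero
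(Krull).  A maximal ideal in a polynomial ring over a field has finite
codimension (Nullstellensatz).  The dimension of a finitely generated
domain over a field is its transcendence degree.

In algorithmic statements the ground field~$\kk$ is computable, meaning
countable with effective arithmetic and equality, and algebras are given
by generators and relations.  As in \cite{KMM}, the standard routines
over~$\kk$ are taken for granted: ideal membership, and Boolean
operations, closures, and emptiness tests for constructible sets.
Schemes of finite type that are not affine are treated chart by chart.
Numbered references to \cite{KMM} are to the arXiv version, the only one
consulted.

\section{Algorithms for families of ideals}\label{s:families}

\subsection{The locus of membership}

Fix a noetherian ring~$S$, an ideal
$I = \<g_1,\dots,g_r\> \subseteq S[\xx]$, and a polynomial
$f \in S[\xx]$.

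\begin{defn}\label{d:witness}
Let $R$ be an $S$-algebra.
\begin{enumerate}
\item A \emph{positive witness} over~$R$ is a list
  $h_1,\dots,h_r \in R[\xx]$ with $f = \sum_i h_i g_i$.
\item A \emph{negative witness} over~$R$ is a list $X = X_1,\dots,X_n$
  of commuting square matrices over~$R$ such that $g_i(X) = 0$ for
  all~$i$ and some entry of~$f(X)$ is a unit.
\end{enumerate}
\end{defn}

Homomorphisms of $S$-algebras carry witnesses to witnesses.  A positive
witness over~$\kappa_\qq$ shows that $f \in I_\qq$.  A negative one
shows that $f \notin I_\qq$, because evaluation at~$X$ is a ring
homomorphism that kills~$I_\qq$ but not~$f$.  Hence a witness over
$(S/J)[1/s]$, for an ideal $J \subseteq S$ and an element $s \in S$,
decides membership at every point $\qq \in V(J) \minus V(s)$.

\begin{lemma}\label{l:witness}
Finitely many sets $V(\pp) \minus V(s)$ cover $\spec S$, where in each
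case $\pp$ is prime, $s \notin \pp$, and there is a witness over
$(S/\pp)[1/s]$.
\end{lemma}
\begin{proof}
Every prime~$\pp$ has a witness over~$\kappa_\pp$.  This is clear if
$f \in I_\pp$.  If not, choose a maximal ideal~$\mm$
of~$\kappa_\pp[\xx]$ containing $(I_\pp : f)$.  Then $f$ is nonzero in
$(\kappa_\pp[\xx]/I_\pp)_\mm$, so $f \notin I_\pp + \mm^e$ for some~$e$,
by Krull.  The algebra $\kappa_\pp[\xx]/(I_\pp + \mm^e)$ is a
finite-dimensional vector space by the Nullstellensatz.  The matrices of
multiplication by $x_1,\dots,x_n$ on it form a negative witness, since
$f(X)$ sends $1$ to $f \neq 0$.

The witness involves finitely many elements of~$\kappa_\pp$, among which
we count the inverse of the unit entry.  So it is defined over the
subring $(S/\pp)[1/s]$ for some $s \notin \pp$.  This covers $V(\pp)$
apart from the smaller closed set $V(\pp) \cap V(s)$, and noetherian
induction finishes the proof.
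\end{proof}

\begin{thm}\label{t:member}
The \emph{membership locus} $Z(f,I) = \{\qq \mid f \in I_\qq\}$ is
constructible in $\spec S$.  It is closed if $M = S[\xx]/I$ is flat
over~$S$.
\end{thm}
\begin{proof}
The locus is the union of those sets $V(\pp) \minus V(s)$ in
Lemma~\ref{l:witness} whose witnesses are positive.  Suppose that $M$ is
flat, and consider one such~$\pp$.  Then $M/\pp M$ is torsion-free
over~$S/\pp$, so it embeds in $M \otimes_S \kappa_\pp$, where $f$ is
zero.  Hence $f \in \pp M$, and all of $V(\pp)$ lies in $Z(f,I)$.  The
locus is therefore the union of these finitely many closed
sets~$V(\pp)$.
\end{proof}

\begin{alg}\label{a:member}
Find the membership locus
\begin{description}
\item[Input] a $\kk$-algebra $S$ of finite type, an ideal
  $I \subseteq S[\xx]$, and $f \in S[\xx]$
\item[Output] the constructible set $Z(f,I)$
\item[\normalfont\textsc{enumerate}] finitely generated ideals
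  $J \subseteq S$ and elements $s \in S$, together with lists of
  polynomials or matrices over $(S/J)[1/s]$
\item[\normalfont\textsc{record}] $V(J) \minus V(s)$ whenever the list
  is a witness, until the recorded sets cover $\spec S$
\item[\normalfont\textsc{return}] the union of the sets recorded with
  positive witnesses
\end{description}
\end{alg}

The candidates are finite strings over a computable field, so they can
be enumerated.  Checking one takes finitely many ideal membership tests
over~$\kk$.  The algorithm stops by Lemma~\ref{l:witness}, and its
output is correct by the paragraph preceding that lemma.

\begin{proof}[Proof of Theorem~\ref{t:main} for {\upshape(A1)}]
For a finite set $F \subseteq S[\xx]$, write
$Z(F,I) = \bigcap_{f \in F} Z(f,I)$.  The locus~(A1) is $Z(F,I)$ for any
finite generating set~$F$ of~$I'$.
\end{proof}

\begin{remark}\label{r:flat}
For closedness, \cite[Theorem~2.5]{KMM} assumes that $S$ is connected
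and that the quotient $S[x_0,\xx]/\tilde I$ by the homogenization of~$I$
is flat.  That makes $S[\xx]/I$ flat, since it is the degree~$0$ summand
of $(S[x_0,\xx]/\tilde I)[1/x_0]$.  The converse fails
\cite[Example~2.8]{KMM}.
\end{remark}

\begin{example}\label{e:gap}
Avoiding homogenization also repairs a gap.  Let $S = \kk[s]$ and
$I = \<sx - 1\>$.  The fiber at $s = 0$ contains $f = 1$, whereas
$\tilde I = \<sx - x_0\>$ specializes to $\<x_0\>$, which does not.  The
proof of \cite[Theorem~2.5]{KMM} treats these two memberships as
equivalent, and on this input \cite[Algorithm~2.9]{KMM} returns the
empty set instead of the point $s = 0$.
\end{example}

\subsection{The locus of large dimension}

\begin{proof}[Proof of Theorem~\ref{t:main} for {\upshape(A2)}]
The inequality $\dim V(I_\pp) \geq d$ holds if and only if
$I_\pp \cap \kappa_\pp[\uu] = 0$ for some set $\uu$ of $d$ of the
variables.  Indeed, both conditions say that some $d$ variables are
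algebraically independent modulo some prime containing~$I_\pp$.

Fix~$\uu$, let $\vv$ be the remaining variables, and regard
$I \subseteq S[\uu][\vv]$ as a family over~$S[\uu]$.  The prime
$\pp S[\uu]$ has residue field $\kappa_\pp(\uu)$, so the fiber there
contains~$1$ exactly when $I_\pp \cap \kappa_\pp[\uu] \neq 0$.  Thus
(A2) is the union over~$\uu$ of the sets
\[
  \{\pp \mid \pp S[\uu] \notin Z(1,I)\},
  \qquad\text{where } Z(1,I) \subseteq \spec S[\uu].
\]
Now $Z(1,I)$ is a computable Boolean combination of sets~$V(h)$, and
$\pp S[\uu] \in V(h)$ means that $\pp$ contains the coefficients of~$h$.
So the displayed set is constructible and computable.
\end{proof}

\section{Detecting binomial and unital fibers}\label{s:binom}

Keep the generators $g_1,\dots,g_r$ of $I \subseteq S[\xx]$, and fix a
finite set $A \subseteq \NN^n$ containing every exponent that occurs in
them.  For $P \subseteq \NN^n$, let $g|_P$ be the sum of the terms
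of~$g$ with exponent in~$P$.

\begin{defn}\label{d:partition}
Let $\yy = y_1,\dots,y_n$ be new variables.  For a partition $\pi$
of~$A$, set
\begin{align*}
  H_\pi &= \{g_i|_P \mid 1 \leq i \leq r
            \text{ and $P$ is a block of } \pi\},\\
  D_\pi &= \{\xx^\va\yy^\vb - \xx^\vb\yy^\va \mid
            \va,\vb \text{ share a block of } \pi\},\\
  U_\pi &= \{\xx^\va - \xx^\vb \mid
            \va,\vb \text{ share a block of } \pi\}.
\end{align*}
Let $I^\otimes \subseteq S[\xx,\yy]$ be generated by the $g_i(\xx)$ and
the~$g_i(\yy)$.  Thus $S[\xx,\yy]/I^\otimes = M \otimes_S M$ for
$M = S[\xx]/I$.
\end{defn}

\begin{prop}\label{p:partition}
Assume that $S$ is a field.
\begin{enumerate}
\item $I$ is binomial if and only if $H_\pi \subseteq I$ and
  $D_\pi \subseteq I^\otimes$ for some~$\pi$.
\item $I$ is unital if and only if $H_\pi \cup U_\pi \subseteq I$ for
  some~$\pi$.  In that case $I$ is generated by unital binomials with
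  exponents in~$A$.
\end{enumerate}
\end{prop}
\begin{proof}
Vectors $v,w \in M$ satisfy $v \otimes w = w \otimes v$ exactly when
they are linearly dependent.  So $D_\pi \subseteq I^\otimes$ says that
the monomials of each block span at most a line in~$M$.  Likewise
$U_\pi \subseteq I$ says that they are equal in~$M$.

Suppose that $I$ is binomial (respectively, unital).  Call $\va$
and~$\vb$ in~$\NN^n$ equivalent if $\xx^\va$ and~$\xx^\vb$ span the same
subspace of~$M$ (respectively, are equal in~$M$).  As a vector space,
$I$ is spanned by binomials (respectively, unital binomials), and each
of these has its exponents in a single class.  Hence $g|_P \in I$ for
every $g \in I$ and every class~$P$.  The partition that the classes
induce on~$A$ has the required properties.

Conversely, given~$\pi$, it suffices to write each $g_i|_P$ as a linear
combination of binomials in~$I$ with exponents in~$P$, unital ones in
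case~(2).  This is clear if all monomials of~$P$ lie in~$I$.  Otherwise
pick $\vb \in P$ with $\xx^\vb \notin I$.  For each $\va \in P$ there is
a binomial $\xx^\va - \lambda_\va\xx^\vb \in I$, with $\lambda_\va = 1$
in case~(2).  Subtracting scalar multiples of these from~$g_i|_P$ leaves
a scalar multiple of~$\xx^\vb$ that lies in~$I$ and hence is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for {\upshape(A3)} and
{\upshape(A4)}]
The same set~$A$ serves for every fiber, and the constructions in
Definition~\ref{d:partition} commute with passage to fibers.  So the two
loci are the finite unions
\begin{equation}\label{eq:loci}
  \bigcup_\pi \big(Z(H_\pi, I) \cap Z(D_\pi, I^\otimes)\big)
  \qquad\text{and}\qquad
  \bigcup_\pi Z(H_\pi \cup U_\pi, I).
\end{equation}
Apply Theorem~\ref{t:member} and Algorithm~\ref{a:member}, noting that
$M \otimes_S M$ is flat whenever $M$ is.
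\end{proof}

\section{Detecting good coordinates under a group action}\label{s:groups}

Let an algebraic group $G$ over a field~$\kk$ act on~$\Aff^n$, and write
$(f.\gamma)(\xi) = f(\gamma.\xi)$.  Fix an ideal
$I \subseteq \kk[\xx]$.  Over an affine chart $\spec S$ of~$G$, the
action defines an $S$-algebra automorphism $\sigma$ of~$S[\xx]$ that
specializes at~$\gamma$ to $f \mapsto f.\gamma$.  The family
$\II = \sigma(IS[\xx])$ has fibers~$I.\gamma$, and $\sigma^{-1}$ induces
\[
  S[\xx]/\II \cong S \otimes_\kk \kk[\xx]/I,
\]
which is free over~$S$.  Fix a Gr\"obner basis of~$I$ over~$\kk$.  For
$f \in S[\xx]$, let $\rho(f)$ be the vector of coefficients of the
normal form of~$\sigma^{-1}(f)$.  Its entries lie in~$S$, and
\begin{equation}\label{eq:rho}
  Z(f,\II) = V\big(\rho(f)\big).
\end{equation}
So Algorithm~\ref{a:member} is not needed for these membership loci.
Below, $A$ and the sets in Definition~\ref{d:partition} refer to
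generators of~$\II$.

\subsection{Binomial and unital translates}

\begin{cor}\label{c:orbit}
The set of $\gamma$ such that $I.\gamma$ is binomial is closed in~$G$.
It is the union over~$\pi$ of the zero sets of
\[
  \rho(h) \text{ for } h \in H_\pi
  \quad\text{and}\quad
  \rho(\xx^\va) \wedge \rho(\xx^\vb)
  \text{ for } \va,\vb \text{ sharing a block of } \pi.
\]
The set of $\gamma$ such that $I.\gamma$ is unital is also closed, being
the union over~$\pi$ of the zero sets of
$\{\rho(h) \mid h \in H_\pi \cup U_\pi\}$.  Its $\kk$-points form
finitely many cosets $G(I)\gamma$ of the stabilizer~$G(I)$.
\end{cor}
\begin{proof}
Combine \eqref{eq:loci} with~\eqref{eq:rho}, reading the condition
on~$D_\pi$ as linear dependence.  Only finitely many unital binomials
have exponents in~$A$, so by Proposition~\ref{p:partition}(2) only
finitely many ideals~$I.\gamma$ are unital.  Finally,
$I.\gamma' = I.\gamma$ means $\gamma' \in G(I)\gamma$.
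\end{proof}

The finiteness statement is \cite[Proposition~4.6]{KMM}, proved there
for uncountable~$\kk$ by means of Baire's theorem.

\begin{example}
Following \cite[Example~5.3]{KMM}, take $I = \<xy + 2y^2 - 1\>$ and let
the additive group, with coordinate~$t$, act by
$(x,y) \mapsto (x + ty, y)$.  Then $\II = \<xy + (t+2)y^2 - 1\>$.  The
monomials $1$, $y^2$, and~$xy$ have $\rho$-values given by $1$, $y^2$,
and $1 - (t+2)y^2$.  The monomial~$1$ can neither form a block by itself
nor share one with~$y^2$.  The only remaining partition has blocks
$\{1, xy\}$ and~$\{y^2\}$, and its equations reduce to $t + 2 = 0$.
\end{example}

\subsection{Multigradings and stabilizers}

A faithful $\ZZ^m$-grading of the polynomial ring is a surjective
homomorphism $\deg: \ZZ^n \to \ZZ^m$.  Let $T$ be a second algebraic
group acting on~$\Aff^n$.

\begin{cor}\label{c:grading}
For each $m \geq 0$, the set of $\gamma \in G$ satisfying either one of
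the following is closed and computable.
\begin{enumerate}
\item $I.\gamma$ is homogeneous for some faithful $\ZZ^m$-grading.
\item The stabilizer of $I.\gamma$ in~$T$ has dimension at least~$m$.
\end{enumerate}
In particular, so is the set where the rank or the dimension is maximal.
\end{cor}
\begin{proof}
(1) Let $L_\pi \subseteq \ZZ^n$ be generated by the differences of
exponents that share a block of~$\pi$.  We claim that the set is the
union of the $Z(H_\pi,\II)$ with $\rank L_\pi \leq n - m$.  If
$I.\gamma$ is homogeneous, partition $A$ by degree; then
$H_\pi \subseteq I.\gamma$ and $L_\pi \subseteq \ker(\deg)$.
Conversely, if $H_\pi \subseteq I.\gamma$ then $H_\pi$
generates~$I.\gamma$, and its elements are homogeneous for any
surjection $\ZZ^n \to \ZZ^m$ that kills~$L_\pi$.  When
$\rank L_\pi \leq n - m$, a Smith normal form produces such a
surjection.

(2) This deduction is that of \cite[Section~3.2]{KMM}.  The set
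$Y \subseteq T \times G$ where $(I.\gamma).\tau \subseteq I.\gamma$ is
closed and computable by~(A1), because $\II$ is flat.  An automorphism
of a noetherian ring that maps an ideal into itself maps it onto itself,
so the geometric fibers of $Y \to G$ are the stabilizers.  Now (A2)
computes the desired set.  For a morphism of finite type, the local
dimension of the fiber is upper semicontinuous on the source
\cite[13.1.3]{EGA}.  Restricting to the section
$\{1\} \times G \subseteq Y$ proves closedness, since algebraic groups
are equidimensional.
\end{proof}

\section{Detecting toric varieties}\label{s:toric}

The last application also follows, by the reduction in
\cite[Theorem~5.5]{KMM}.

\begin{cor}
Over a computable algebraically closed field, an algorithm decides
whether a normal projective variety~$X$ is toric, and if so finds a
toric embedding.
\end{cor}
\begin{proof}
All sufficiently high Veronese embeddings of~$X$ are projectively normal
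\cite[Exercise~II.5.14]{Har77}, and normality can be tested
\cite{dJ98}.  Find such an embedding and pass to its linear span.  Then
$X \subseteq \PP^N$ is embedded by a basis for the sections of a line
bundle~$L$.  Let $I$ be its homogeneous prime ideal.

If $X$ is toric, then $L$ comes from a torus-invariant divisor and its
sections have a basis of characters
\cite[Theorem~4.2.1 and Proposition~4.3.3]{CLS11}.  In that basis $I$ is
the kernel of a monomial map, so it is unital.  Conversely, a unital
prime ideal defines a toric variety \cite[Section~2]{ES96}.  Hence $X$
is toric if and only if the unital locus in~$\GL_{N+1}$ from
Corollary~\ref{c:orbit} is nonempty, and any $\kk$-point of that locus
gives the embedding.
\end{proof}

\section{Conclusion}

The gain here is in the proofs, and no claim is made about running
times.  Algorithm~\ref{a:member} is an exhaustive search, chosen because
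its correctness is immediate.  Any other routine for membership loci,
such as division by a comprehensive Gr\"obner system \cite{SS06}, can
replace it without affecting the rest of the argument.  The two
speedups in \cite{KMM}, for large fibers and for prime fibers, concern
the same loci and are not reproduced.  For group orbits, one Gr\"obner
basis over~$\kk$ suffices to write down the binomial locus, but the
number of partitions grows quickly with~$|A|$.

\begin{prob}
For an orbit, can the partitions that contribute to~\eqref{eq:loci} be
found without running through all partitions of~$A$?
\end{prob}

\end{document}
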